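\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{growth}[theorem]{Growth Formula}
\newtheorem{criterion}[theorem]{Convergence Criterion}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Stretch Factors of Positive Braid Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stretch factors of the monodromies of positive braid knots form a dense subset of the interval $[1,3+2\sqrt2]$. In particular they are bounded, independently of the length of the braid and of the number of strands. We also find the corresponding interval for each fixed number of strands. The upper bounds hold for all homogeneous braids, and they give the smallest annulus about the origin containing the zeros of the Alexander polynomials of these links. We end with some questions.
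\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The monodromy of a fibered link $L\subset S^3$ is a mapping class of its fiber surface. The basic measure of its complexity is the \textit{stretch factor} $\lambda(L)\ge1$, the exponential of the least topological entropy of a representative. When $L$ is hyperbolic the monodromy is pseudo-Anosov, and $\lambda(L)$ is the factor by which it expands its unstable foliation. The Alexander polynomial $\Delta_L(t)$ is the characteristic polynomial of the monodromy on first homology. Its zeros therefore give lower bounds for $\lambda(L)$, but they give no upper bound.

A large supply of fibered links comes from braids. A word in the Artin generators $\sigma_1,\ldots,\sigma_{n-1}$ is \textit{homogeneous} if every $\sigma_i$ occurs and, for each $i$, all occurrences of $\sigma_i$ have the same sign. It is \textit{positive} if all these signs are $+$. Stallings proved that the closure of a homogeneous word is fibered \cite{Stallings}. Note that $\lambda(L)$ refers to the monodromy of this fibration, and not to the braid viewed as a mapping class of a punctured disk.

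Several results bear on the size of $\lambda(L)$ for positive braids. Links of plane curve singularities have $\lambda=1$. For Lorenz knots, Dehornoy confined the zeros of $\Delta_L$ to an annulus depending on the genus and the braid index \cite{DehornoyZeros}, and he obtained bounds on the stretch factor as well \cite{DehornoyDil}. Following his observation that the zeros for positive braids form striking patterns, Dunfield and Tiozzo made a detailed study of the case of three strands, and found a zero-free region around the origin \cite{DT}. These results leave open the basic question of which sizes of stretch factor occur for positive braids. To our knowledge it was not even known whether there is a universal bound.

We answer this question for every number of strands. For $n\ge3$ set
\[
c_n:=\cos(\pi/n),\qquad \lambda_n:=\Big(c_n+\sqrt{1+c_n^2}\Big)^2 .
\]
Equivalently, $\lambda_n^{1/2}-\lambda_n^{-1/2}=2c_n$. Thus $\lambda_3=(3+\sqrt5)/2$ and $\lambda_4=2+\sqrt3$, and the sequence increases strictly to $3+2\sqrt2\approx5.83$.

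\begin{theorem}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item If $L$ is the closure of a homogeneous braid on $n$ strands, then $\lambda(L)\le\lambda_n$.
\item The stretch factors of the hyperbolic knots that are closures of positive braids on $n$ strands are dense in $[1,\lambda_n]$.
\end{enumerate}
\end{theorem}

Letting $n$ vary gives the statement in the abstract.

\begin{corollary}\label{cor:all}
The closure of the set of stretch factors of positive braid knots is $[1,3+2\sqrt2]$. A fibered link with $\lambda(L)\ge3+2\sqrt2$ is not the closure of a homogeneous braid on any number of strands.
\end{corollary}

\noindent The braid structure matters here, and positivity of the monodromy is not enough. Plumbing positive Hopf bands along a star with $m$ leaves gives a link with Conway polynomial $z^{m-1}(z^2+m)$. Its Alexander polynomial vanishes where $t+t^{-1}=2-m$, so the stretch factors of these links are unbounded.

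We also obtain information about the zeros themselves.

\begin{corollary}\label{cor:zeros}
Let $n\ge 3$. If $L$ is the closure of a homogeneous braid on $n$ strands, then every zero of $\Delta_L$ satisfies $\lambda_n^{-1}\le|t|\le\lambda_n$. Conversely, every point of
\[
R_n=\{\,t\in\C:\ |1+t|^2\le4c_n^2\,|t|\,\}
\]
is a limit of zeros of Alexander polynomials of hyperbolic knots that are closures of positive braids on $n$ strands.
\end{corollary}

\noindent The region $R_n$ contains the segment $[-\lambda_n,-\lambda_n^{-1}]$, so the annulus cannot be made smaller. For positive $3$-braids the corollary overlaps with \cite{DT}, and we claim no novelty for it in that case. The constant $3+2\sqrt2$ has appeared before, as the sharp bound for the zeros of Alexander polynomials of two-bridge links \cite{KP,StoimenowHoste}. It arises there from chains of Hopf bands of alternating signs, and the same links give equality in our bound:

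\begin{proposition}\label{prop:equality}
For each $n\ge3$ there is a homogeneous braid on $n$ strands whose closure has stretch factor exactly $\lambda_n$.
\end{proposition}

Our proof never writes down the monodromy. It combines two older ideas. The first is that $\ell^1$-norms of Fox derivatives measure the growth of a free group automorphism; see Fried \cite{Fried}, Kolev \cite{Kolev} and Jiang \cite{Jiang}. The second is that a fibration is reflected in the vanishing of homology over a ring of formal series, as in Sikorav's work on Novikov homology \cite{Sikorav}. Using series with a prescribed radius of convergence, we can bound $\lambda(L)$ from any presentation of the link group of deficiency one.

\subsection*{Organization}
Section \ref{sec2} gives two presentations of the group of a closed braid, and introduces the family of positive braids used for the second half of Theorem \ref{main}. Section \ref{sec3} opens with the criterion that turns a presentation into a bound on the stretch factor, and then proves the theorem and its consequences. Section \ref{sec4} lists some open questions.

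\section{Closed Braids and Their Groups}\label{sec2}
Let $F_n$ be the free group on $x_1,\ldots,x_n$. We use the basis $g_i=x_1\cdots x_i$ for $1\le i\le n$, and put $g_0=1$. The braid group $B_n$ acts on $F_n$ by Artin's automorphisms, which in this basis read
\begin{equation}\label{eq:artin}
\sigma_i(g_i)=g_{i+1}\,g_i^{-1}\,g_{i-1},\qquad \sigma_i(g_j)=g_j\quad(j\ne i).
\end{equation}
A product of braids acts by the composition of the automorphisms. The opposite convention amounts to reversing the orientation of the closure, which changes neither $\lambda$ nor $\Delta$. The full twist $\Omega=(\sigma_1\cdots\sigma_{n-1})^n$ is central and acts by $w\mapsto g_nwg_n^{-1}$. The homomorphism $\phi\colon F_n\to\Z$ with $\phi(g_i)=i$ is preserved by every braid. We call $\phi(w)$ the \textit{degree} of $w$.

\begin{theorem}\label{thm:artin}\cite[Theorem 2.2]{Birman}
If $L$ is the closure of $\beta\in B_n$, then
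\begin{equation}\label{eq:pres1}
G:=\pi_1(S^3\setminus L)\cong\langle\, g_1,\ldots,g_n\mid g_i=\beta(g_i),\ 1\le i\le n-1\,\rangle ,
\end{equation}
and the $x_i$ are meridians.
\end{theorem}

\noindent So $\phi$ descends to $G$, where it is the total linking number with $L$. When $\beta$ is homogeneous, the fiber of Stallings' fibration is a connected Seifert surface $F$ for $L$, and $\pi_1F$ is the kernel of $\phi\colon G\to\Z$.

We will also use a longer presentation with shorter relations, namely the Dehn presentation of the closed braid diagram. Let $\beta=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_p}^{\epsilon_p}$ be a word in which every generator occurs. We think of its letters as crossings, arranged in cyclic order. The crossings $\sigma_i^{\pm1}$ lie in \textit{column} $i$, and they cut that column into as many \textit{regions} as there are such crossings. Columns $0$ and $n$ consist of one region each.

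Write $\beta_j$ for the product of the first $j$ letters. By \eqref{eq:artin}, the element $\beta_j(g_i)$ changes with $j$ only at crossings of column $i$. It therefore assigns an element of $G$ of degree $i$ to each region of that column. Column $0$ receives $1$ and column $n$ receives $g_n$. Adding these elements to \eqref{eq:pres1} as generators, by Tietze moves, gives the following.

\begin{proposition}\label{prop:dehn}
The group $G$ is generated by $g_n$ and the $p$ regions of columns $1,\ldots,n-1$, with one defining relation
\begin{equation}\label{eq:dehn}
y=r\,x^{-1}\ell
\end{equation}
for each crossing. Here, for a crossing in column $i$, the adjacent regions in columns $i-1$ and $i+1$ are $\ell$ and $r$. If the crossing is positive, $x$ is the region of column $i$ preceding it and $y$ is the one following it. If it is negative, $y$ precedes it and $x$ follows it.
\end{proposition}

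\proof At a positive crossing $\beta_j=\beta_{j-1}\sigma_i$, and \eqref{eq:dehn} is the result of applying $\beta_{j-1}$ to \eqref{eq:artin}. At a negative crossing $\beta_{j-1}=\beta_j\sigma_i$, and we apply $\beta_j$ instead. In both cases the relation defines the new generator $\beta_j(g_i)$ in terms of earlier ones. The relations of \eqref{eq:pres1} then identify the last generator in each column with the first. \qed

\medskip
Call $y$ the \textit{output} of the crossing. Homogeneity will be used through the following observation.
\begin{equation}\label{eq:bijection}
\parbox{0.8\linewidth}{If the word is homogeneous, then each region of columns $1,\ldots,n-1$ is the output of exactly one crossing.}
\end{equation}
Reading the negative columns backwards in this way is a familiar device for homogeneous braids; compare Park's inverted state sums \cite{Park}.

We now describe our examples. Let $O$ be the product of the $\sigma_i$ with $i$ odd, and $E$ the product of those with $i$ even. The factors of each product commute. For positive integers $k,a,b$, consider the positive braid
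\begin{equation}\label{eq:family}
\beta(k,a,b)=(O^kE^k)^a\,\Omega^b\in B_n ,
\end{equation}
and denote its closure by $K(k,a,b)$.

\begin{proposition}\label{prop:hyperbolic}
Let $n\ge3$. If $k\ge3$ is odd, $a\equiv1\pmod n$ and $b\ge3$, then $K(k,a,b)$ is a hyperbolic knot.
\end{proposition}

\proof Since $k$ is odd, the permutation of $O^kE^k$ is a product of all $n-1$ adjacent transpositions, each taken once. This is an $n$-cycle. The braid $\beta(k,a,b)$ has the same permutation, so its closure is a knot.

In the double cover of the disk branched over the $n$ marked points, the $\sigma_i$ lift to Dehn twists along a chain of $n-1$ curves which fills the surface. So $O^kE^k$ lifts to $T_A^kT_B^k$, where $T_A$ and $T_B$ are the twists along two multicurves that together fill. By Thurston's construction \cite{Thurston}, this is pseudo-Anosov when $|2-k^2\mu|>2$. Here $\mu$ is the largest eigenvalue of $QQ^T$, and $Q$ is the intersection matrix of $A$ and $B$. Since $\mu\ge1$ and $k\ge3$, the condition holds. Periodic and reducible braids lift to periodic and reducible mapping classes. Hence $O^kE^k$ is a pseudo-Anosov braid, and so is $\beta(k,a,b)$.

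A theorem of Ito \cite{Ito} says that if a pseudo-Anosov braid has Dehornoy floor at least $3$ and closes to a knot, then that knot is hyperbolic. Our braid is $\Omega^b$ times a nontrivial positive braid. It therefore exceeds $\Omega^b$ in the Dehornoy order, and its floor is at least $b$. \qed

\section{Stretch Factors of Closed Braids}\label{sec3}
Throughout this section $L$ is a fibered link with fiber $F$ and group $G$, and $\phi\colon G\to\Z$ is the homomorphism with kernel $\pi_1F$. We assume that $F$ is not a disk, since otherwise $\lambda(L)=1$ and $\Delta_L=1$. Choose a basis $y_1,\ldots,y_d$ of the free group $\pi_1F$ and an element $\tau\in G$ of degree one. Then $f(y)=\tau^{-1}y\tau$ is an automorphism of $\pi_1F$ induced by the monodromy or its inverse, and
\begin{equation}\label{eq:pres2}
G\cong\langle\, y_1,\ldots,y_d,\tau\mid y_i=\tau f(y_i)\tau^{-1},\ 1\le i\le d\,\rangle .
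\end{equation}
We need one standard fact from Nielsen--Thurston theory. Write $|w|$ for the length of the reduced word representing $w\in\pi_1F$.

\begin{growth}\label{growth}\cite[Expos\'e 10]{FLP}, \cite{BH}
We have \[\lambda(L)=\limsup_{k\to\infty}\,\max_i\,|f^k(y_i)|^{1/k}.\]
\end{growth}

\noindent It follows that the eigenvalues of $f$ on $H_1(F)$ have modulus at most $\lambda(L)$. These are the zeros of $\Delta_L$, and they are symmetric under $t\mapsto t^{-1}$. Therefore
\begin{equation}\label{eq:homological}
\Delta_L(t)=0\quad\Longrightarrow\quad\lambda(L)^{-1}\le|t|\le\lambda(L).
\end{equation}

Call a presentation of $G$ \textit{admissible} if it has the form
\[
\langle\, a_1,\ldots,a_m,s\mid u_1=w_1,\ldots,u_m=w_m\,\rangle\qquad\text{with }\phi(s)>0 .
\]
Its \textit{Fox matrix} is the $m\times m$ matrix $M$ over $\Z G$ with entries $\partial u_i/\partial a_j-\partial w_i/\partial a_j$. The presentation \eqref{eq:pres2} is admissible with $s=\tau$. For a homogeneous braid, both presentations of Section \ref{sec2} are admissible with $s=g_n$. The following standard lemma lets us pass between them.

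\begin{lemma}\label{lem:compare}
Let $\Z G\to R$ be a ring homomorphism under which $1-g$ becomes a unit whenever $\phi(g)>0$. If the Fox matrix of one admissible presentation has a left inverse over $R$, then so does that of every other.
\end{lemma}

\proof By the free differential calculus \cite{Fox}, $H_1(G;R)$ is the middle homology of a complex of row vectors $R^m\to R^{m+1}\to R$. The first map is right multiplication by the matrix of all Fox derivatives of the relations. The second is
\[
(v_1,\ldots,v_m,v)\longmapsto\sum_jv_j(a_j-1)+v(s-1).
\]
As $s-1$ is a unit, dropping the last coordinate identifies the kernel of the second map with $R^m$. Thus $H_1(G;R)\cong R^m/R^mM$. This vanishes exactly when $M$ has a left inverse, and $H_1(G;R)$ does not depend on the presentation. \qed

\medskip
The Fox matrix of \eqref{eq:pres2} is $I-\tau J(f)$, where $J(f)_{ij}=\partial f(y_i)/\partial y_j$. For a first application of the lemma, take $R=\C$ and send $g$ to $t^{\phi(g)}$, where $0<|t|<1$. Write $M(t)$ for the image of a Fox matrix $M$. The image of $I-\tau J(f)$ is singular exactly when $t^{-1}$ is an eigenvalue of $f$ on $H_1(F)$. So for every admissible presentation,
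\begin{equation}\label{eq:alexander}
\det M(t)=0\iff\Delta_L(t)=0\qquad(0<|t|<1).
\end{equation}

The second application uses a larger ring. Fix $0<q<1$. Let $\A_q$ be the set of formal sums $\alpha=\sum_{g\in G}\alpha_g\,g$ with real coefficients such that $\phi$ is bounded below on the support of $\alpha$ and
\[
\|\alpha\|_q:=\sum_{g\in G}|\alpha_g|\,q^{\phi(g)}<\infty .
\]
Convolution makes $\A_q$ a ring containing $\Z G$, and the norm is submultiplicative. The sums supported in degrees $\ge0$ form a Banach algebra $\A_q^+$.

For a matrix $N$ over $\A_q$, let $|N|_q$ be the real matrix of the norms of its entries. Then $|NN'|_q\le|N|_q|N'|_q$ entry by entry. Consequently:
\begin{equation}\label{eq:neumann}
\parbox{0.8\linewidth}{If $N$ has entries in $\A_q^+$ and $|N|_q$ has spectral radius less than $1$, then $\sum_{k\ge0}N^k$ converges to an inverse of $I-N$.}
\end{equation}
In particular $1-g$ is a unit of $\A_q$ when $\phi(g)>0$.

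\begin{criterion}\label{criterion}
If the Fox matrix of some admissible presentation of $G$ is invertible over $\A_q$, then $\lambda(L)\le1/q$.
\end{criterion}

\proof By Lemma \ref{lem:compare} there is a matrix $W$ over $\A_q$ with $W(I-\tau J(f))=I$. Let $W_k$ be the part of $W$ of degree $k$. The entries of $J(f)$ have degree $0$, so
\[
W_0=I+W_{-1}\,\tau J(f),\qquad W_k=W_{k-1}\,\tau J(f)\quad(k\ne0).
\]
The support of $W$ has degree bounded below. Hence $W_k=0$ for all $k<0$, and $W_k=(\tau J(f))^k$ for $k\ge0$.

The chain rule gives $J(f^k)=f\big(J(f^{k-1})\big)J(f)$, and $y\tau=\tau f(y)$ for $y\in\pi_1F$. By induction,
\[
W_k=\tau^kJ(f^k)\qquad(k\ge0).
\]
For $w\in\pi_1F$, the derivative $\partial w/\partial y_j$ lists, with signs, the edges labelled $y_j$ on the geodesic from $1$ to $w$ in the Cayley tree of $\pi_1F$. No edge is repeated, and $\pi_1F$ embeds in $G$. Thus $\sum_j\|\partial w/\partial y_j\|_q=|w|$. Adding up the norms of the entries in row $i$ of $W$, we find
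\[
\sum_{k\ge0}q^k\,|f^k(y_i)|<\infty .
\]
The Growth Formula \ref{growth} now gives $\lambda(L)\le1/q$. \qed

\medskip
We can now prove the first half of the main theorem. Both halves use the following vector. For $\xi\in\C\setminus\{0\}$, with a chosen square root, put $v_i=\xi^{i/2}\sin(i\pi/n)$ for $0\le i\le n$. Then $v_0=v_n=0$ and
\begin{equation}\label{eq:sine}
\xi\,v_{i-1}+v_{i+1}=2c_n\sqrt{\xi}\;v_i\qquad(1\le i\le n-1).
\end{equation}
When $\xi>0$ we take the positive root, so that $v_1,\ldots,v_{n-1}$ are positive.

\proof[Proof of Theorem \ref{main}(1)]
Use the presentation of Proposition \ref{prop:dehn}. By \eqref{eq:bijection} we may index each relation by its output. The rows and columns of the Fox matrix are then both indexed by the regions of columns $1,\ldots,n-1$. Differentiating \eqref{eq:dehn} shows that the Fox matrix is $I-N$, where the row of $N$ indexed by $y$ is
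\begin{equation}\label{eq:row}
e_r-(rx^{-1})\,e_x+(rx^{-1})\,e_\ell .
\end{equation}
Here $e_u$ is the standard basis vector of the region $u$, taken to be zero if $u$ lies in column $0$ or $n$. The formula remains correct when $x=y$, which happens if a column has only one crossing. The element $rx^{-1}$ has degree $1$. So $N$ has entries in $\A_q^+$, and the corresponding row of $|N|_q$ is $e_r+q\,e_x+q\,e_\ell$.

Take $\xi=q$ in \eqref{eq:sine}. Let $V$ be the positive column vector whose entry is $v_i$ at every region of column $i$. If $y$ lies in column $i$, then
\[
(|N|_qV)_y=v_{i+1}+q\,v_i+q\,v_{i-1}=(q+2c_n\sqrt q)\,V_y .
\]
A positive eigenvector of a nonnegative matrix belongs to its spectral radius. So the spectral radius of $|N|_q$ is $q+2c_n\sqrt q$. This is less than $1$ exactly when $q^{-1/2}-q^{1/2}>2c_n$, that is, when $q<\lambda_n^{-1}$. For all such $q$, \eqref{eq:neumann} and the Convergence Criterion \ref{criterion} give $\lambda(L)\le1/q$. Hence $\lambda(L)\le\lambda_n$. \qed

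\medskip
The second half follows from a more precise statement about the knots $K(k,a,b)$. Put
\[
\Theta(t)=\frac{4c_n^2\,t}{(1+t)^2}.
\]

\begin{theorem}\label{mainprime}
Let $n\ge3$ and $\varepsilon>0$. Let $t_0\in\C$ satisfy $0<|t_0|<1$ and $|\Theta(t_0)|>1$. Then there is a hyperbolic knot $K=K(k,a,b)$ such that $\Delta_K$ has a zero within $\varepsilon$ of $t_0$. If $t_0$ is a negative real number and $0<q<|t_0|$, then $K$ can be chosen so that, in addition, $\lambda(K)\le1/q$.
\end{theorem}

\proof We use the presentation \eqref{eq:pres1}. We first compute two matrices, one which locates zeros of $\Delta_K$ and one which bounds $\lambda(K)$.

\medskip
\noindent{\bf Two matrices.}
For $\beta\in B_n$ let $J(\beta)$ be the matrix over $\Z F_n$ with entries $\partial\beta(g_i)/\partial g_j$, for $1\le i,j\le n-1$. The Fox matrix of \eqref{eq:pres1} is the image of $I-J(\beta)$ over $\Z G$. Every braid fixes $g_n$, so the chain rule reads
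\begin{equation}\label{eq:chain}
J(\beta\beta')=\beta\big(J(\beta')\big)\,J(\beta).
\end{equation}
We have $J(\Omega)=g_nI$. By \eqref{eq:artin}, the matrix $J(\sigma_i)$ differs from the identity only in row $i$. The entries of that row in positions $i-1$, $i$, $i+1$ are
\[
g_{i+1}g_i^{-1},\qquad -g_{i+1}g_i^{-1},\qquad 1,
\]
where positions $0$ and $n$ are omitted.

For complex numbers $\xi,\eta$, let $S_i(\xi,\eta)$ be the matrix of the same shape with these three entries replaced by $\xi,\eta,1$. Put
\[
U_k(\xi,\eta)=\prod_{i\text{ even}}S_i(\xi,\eta)^k\prod_{i\text{ odd}}S_i(\xi,\eta)^k .
\]
Let $\beta=\beta(k,a,b)$, and let $I-N$ be the Fox matrix of \eqref{eq:pres1}. Braids preserve degree, so \eqref{eq:chain} gives
\begin{equation}\label{eq:burau}
N(t)=t^{nb}\,U_k(t,-t)^a .
\end{equation}
This is the reduced Burau matrix of $\beta$, up to conventions.

Define $\|\cdot\|_q$ on $\Z F_n$ by the same formula as on $\Z G$. Braids preserve this norm, and the map $\Z F_n\to\Z G$ does not increase it. So \eqref{eq:chain} also shows that $N$ has entries in $\A_q^+$ and that
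\begin{equation}\label{eq:majorant}
|N|_q\le q^{nb}\,U_k(q,q)^a .
\end{equation}

\medskip
\noindent{\bf The limit $k\to\infty$.}
The three entries in row $i$ of $S_i(\xi,\eta)^k$ are
\[
\xi\,\frac{1-\eta^k}{1-\eta},\qquad\eta^k,\qquad\frac{1-\eta^k}{1-\eta}.
\]
For $|\eta|<1$ the matrix $S_i^k$ therefore converges, locally uniformly in $(\xi,\eta)$. Its limit replaces the $i$th coordinate of a column vector $w$ by $(\xi w_{i-1}+w_{i+1})/(1-\eta)$, where $w_0=w_n=0$, and leaves the other coordinates alone. Denote the resulting limit of $U_k$ by $U_\infty$. This is a Gauss--Seidel iteration matrix, and the following eigenvector is classical \cite{Young}.

Let $\xi\ne0$ and $\theta=2c_n\sqrt\xi/(1-\eta)$. Put $w_i=v_i$ for $i$ odd and $w_i=\theta v_i$ for $i$ even. By \eqref{eq:sine}, the odd factors of $U_\infty$ change the odd coordinates of $w$ to $\theta^2v_i$. The even factors then change the even coordinates to $\theta^3v_i$. Thus $U_\infty w=\theta^2w$. We draw two conclusions.
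\begin{enumerate}
\item[(A)] For $0<|t|<1$, the number $\Theta(t)$ is an eigenvalue of $U_\infty(t,-t)$.
\item[(B)] For $0<q<1$, the spectral radius of $U_\infty(q,q)$ is $4c_n^2q/(1-q)^2=|\Theta(-q)|$.
\end{enumerate}
For (B), note that the matrix is nonnegative and $w$ is positive.

\medskip
\noindent{\bf Placing a zero.}
Since $|t_0|<1<|\Theta(t_0)|$, there is a real number $\rho>0$ with
\begin{equation}\label{eq:rho}
|t_0|^{n\rho}\,|\Theta(t_0)|=1 .
\end{equation}
For $m\ge1$ set $a_m=mn+1$ and $b_m=\lceil\rho a_m\rceil$. On a small closed disk about $t_0$ inside $\{0<|t|<1\}$, choose holomorphic branches of $\log t$ and $\log\Theta(t)$. Define
\[
h(t)=\log\Theta(t)+n\rho\log t,\qquad h_m(t)=\log\Theta(t)+\frac{nb_m}{a_m}\log t .
\]
Then $h_m\to h$ uniformly on the disk. The function $h$ is not constant, because $h'(t)=(1+n\rho)/t-2/(1+t)$. By \eqref{eq:rho} the value $h(t_0)$ is purely imaginary. So there are integers $j_m$ with $2\pi\sqrt{-1}\,j_m/a_m\to h(t_0)$.

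The functions $h_m-2\pi\sqrt{-1}\,j_m/a_m$ converge to $h-h(t_0)$. By Hurwitz's theorem, for large $m$ they have zeros $t_m$ with $t_m\to t_0$. Multiplying by $a_m$ and exponentiating gives
\begin{equation}\label{eq:root}
t_m^{\,nb_m}\,\Theta(t_m)^{a_m}=1 .
\end{equation}
Fix $m$ so large that $|t_m-t_0|<\varepsilon/2$ and $b_m\ge3$, and write $a=a_m$ and $b=b_m$.

For $k\le\infty$ consider the holomorphic function
\[
D_k(t)=\det\big(I-t^{nb}\,U_k(t,-t)^a\big)
\]
on the open unit disk. By (A) and \eqref{eq:root}, $D_\infty(t_m)=0$. Also $D_\infty(0)=1$, and $D_k\to D_\infty$ locally uniformly. By Hurwitz's theorem again, for all large $k$ the function $D_k$ has a zero in $\{0<|t|<1\}$ within $\varepsilon/2$ of $t_m$. By \eqref{eq:burau} and \eqref{eq:alexander}, this is a zero of the Alexander polynomial of $K(k,a,b)$. For odd $k\ge3$, this link is a hyperbolic knot by Proposition \ref{prop:hyperbolic}. This proves the first assertion.

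\medskip
\noindent{\bf Bounding the stretch factor.}
Now let $t_0$ be negative, and let $0<q<|t_0|$. The function $u\mapsto u^{n\rho}|\Theta(-u)|$ is strictly increasing on $(0,1)$, and it equals $1$ at $u=|t_0|$. Since $b\ge\rho a$, we get
\[
q^{nb}\,|\Theta(-q)|^a\le\big(q^{n\rho}\,|\Theta(-q)|\big)^a<1 .
\]
By (B) and the continuity of the spectral radius, $q^{nb}U_k(q,q)^a$ has spectral radius less than $1$ for all large $k$. By \eqref{eq:majorant}, the same holds for $|N|_q$. So $I-N$ is invertible over $\A_q$ by \eqref{eq:neumann}, and the Convergence Criterion \ref{criterion} gives $\lambda(K(k,a,b))\le1/q$. Every sufficiently large odd $k$ therefore satisfies both assertions. \qed

\medskip
\proof[Proof of Theorem \ref{main}(2)]
Let $1<\lambda<\lambda_n$ and put $t_0=-1/\lambda$. Then
\[
|\Theta(t_0)|=\frac{4c_n^2}{(\lambda^{1/2}-\lambda^{-1/2})^2}>1 .
\]
For small $\varepsilon>0$, apply Theorem \ref{mainprime} with $q=\lambda^{-1}-\varepsilon$. Together with \eqref{eq:homological}, it gives a hyperbolic knot $K$, the closure of a positive braid on $n$ strands, with
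\[
(\lambda^{-1}+\varepsilon)^{-1}\le\lambda(K)\le(\lambda^{-1}-\varepsilon)^{-1}.
\]
Both bounds tend to $\lambda$ as $\varepsilon\to0$. \qed

\proof[Proof of Corollary \ref{cor:all}]
A homogeneous braid on at most two strands closes to a torus link, which has $\lambda=1$. For $n\ge3$ apply Theorem \ref{main}, and recall that $\lambda_n$ increases strictly to $3+2\sqrt2$. \qed

\proof[Proof of Corollary \ref{cor:zeros}]
The first statement is Theorem \ref{main}(1) combined with \eqref{eq:homological}. For the second, $R_n$ is the preimage of a closed disk under the open map $t\mapsto(1+t)^2/t$ on $\C\setminus\{0\}$. Hence the points with $|t|\ne1$ and $|\Theta(t)|>1$ are dense in $R_n$. Those with $|t|<1$ are limits of zeros by Theorem \ref{mainprime}. Those with $|t|>1$ are too, since both $\Theta$ and the zero set of $\Delta_K$ are invariant under $t\mapsto t^{-1}$. \qed

\medskip
It remains to show that the upper bound is attained once both signs are allowed.

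\proof[Proof of Proposition \ref{prop:equality}]
Let $L$ be the closure of $OE^{-1}OE^{-1}$. Each of the columns $1,\ldots,n-1$ has two regions. In an odd column, mark the region following the crossing of the first factor $O$. In an even column, mark the region preceding the crossing of the first factor $E^{-1}$.

Consider a crossing in the first half of the word. Its output $y$ is marked, and so are $\ell$ and $r$ unless they lie in column $0$ or $n$. The region $x$ is unmarked. For a crossing in the second half, marked and unmarked are exchanged.

Take $t=\xi=\lambda_n^{-1}$. Let $V$ be the vector equal to $v_i$ at the marked region of column $i$, and to $-v_i$ at the other region. By \eqref{eq:row} and \eqref{eq:sine},
\[
N(t)V=(t+2c_n\sqrt t\,)\,V=V .
\]
So $\Delta_L(\lambda_n^{-1})=0$ by \eqref{eq:alexander}, and $\lambda(L)\ge\lambda_n$ by \eqref{eq:homological}. Theorem \ref{main}(1) gives the reverse inequality. \qed

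\medskip
For $n=3$ this link is the figure-eight knot, whose stretch factor is indeed $(3+\sqrt5)/2$.

\section{Related Questions and Future Directions}\label{sec4}
Theorem \ref{main} determines the closure of the set of stretch factors, but not the set itself. Our positive examples approach $\lambda_n$ as their twist regions grow, while the example in Proposition \ref{prop:equality} uses both signs.

\begin{question}
Is $\lambda(L)<\lambda_n$ for the closure $L$ of every positive braid on $n$ strands? Which algebraic units in $[1,3+2\sqrt2)$ are stretch factors of positive braid knots?
\end{question}

Corollary \ref{cor:zeros} places the closure of the set of Alexander zeros between $R_n$ and an annulus. It is not the whole annulus for $n=3$ \cite{DT}, and we do not expect it to be for larger $n$.

\begin{problem}
Determine the closure of the set of zeros of Alexander polynomials of positive braid knots, for a fixed or an arbitrary number of strands.
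\end{problem}

The density statement used full twists to lower the stretch factor by a controlled amount. Full twists are not available among alternating braids.

\begin{question}
What is the closure of the set of stretch factors of closed alternating braids?
\end{question}

Finally, knots with L-space surgeries are fibered \cite{Ni}. Many of them are positive braid knots, but not all \cite{BK}. The coefficients of their Alexander polynomials lie in $\{0,\pm1\}$ \cite{OS}, so the zeros have modulus less than $2$. This does not bound the stretch factor.

\begin{question}
Is there a universal bound for the stretch factors of L-space knots? Is $3+2\sqrt2$ such a bound?
\end{question}

\end{document}
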